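# Exact critical exponents of spin opalescence in zero temperature Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform traps bring the zero-temperature phase separation of two-component Bose gases within reach of scaling measurements. It has been proposed that fluctuations invalidate mean-field theory near this transition and may alter its exponents. We determine the static exponents from the many-body Hamiltonian, in the thermodynamic limit, at the point of equal like-spin interactions. The derivation is rigorous, holds in every dimension, and does not require low density, weak coupling or condensation. The spin susceptibility diverges with $\gamma=1$, and the interaction energy of the one-component gas fixes its amplitude exactly. The response at finite wave vector lies between two Ornstein–Zernike forms, so that $\nu=1/2$ and $\eta=0$. The density response remains noncritical and large density fluctuations remain suppressed up to the transition.

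## Introduction

Box traps and Feshbach resonances allow a homogeneous gas of spin-up and spin-down bosons to be tuned towards phase separation. The control parameter is $g=\lambda_U^2/\lambda_\uparrow\lambda_\downarrow$, which compares the unlike-spin coupling with the like-spin couplings. Santamore and Timmermans [1] found in Bogoliubov theory that, for $\lambda_\uparrow=\lambda_\downarrow$, the spin becomes critical as $g\to1$ while the density does not. They estimated that this theory fails when $1-g<(\rho a^3)^{1/4}$, where $\rho$ is the density and $a$ the scattering length. They left the true exponents open and conjectured that the suppression of density fluctuations survives.

Later work added the leading fluctuation corrections [2,3] and a renormalization analysis of dilute low-dimensional mixtures [4]. Monte Carlo calculations in one dimension found an inverse susceptibility that vanishes linearly, even at strong coupling [5]. On the rigorous side, bosons with spin-independent forces have a ferromagnetic ground state [6], and their magnon energy is bounded from above [7]. A second-order energy expansion is available for dilute mixtures [8], but its error does not vanish with $1-g$ at fixed density. The recently announced proof of condensation [9] concerns the one-component gas. None of these results controls the limit $g\to1$ at fixed density.

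We treat that limit. We show that the ground state energy lies between two classical functionals of the polarization, eqs. (18) and (19), which differ only in their gradient terms. The main step is a positive lower bound on the spin stiffness of the interacting gas. We then obtain the exact critical equation of state, eq. (21), the correlation length exponent, eq. (22), and the separation of spin and density fluctuations, eqs. (23) and (24).

## Spin description and reference gas

The atoms occupy a periodic box of side $L$ and volume $\Omega=L^D$, with $D\ge1$ and $\hbar^2/2m=1$. The pair potential $v\ge0$ is even, bounded, of finite range, and larger than a positive constant near the origin. With $\sigma_i=\pm1$, $v_{ij}=v(x_i-x_j)$ and $U=\sum_{i<j}v_{ij}$, the grand canonical Hamiltonian is

$$
\begin{aligned}
K&=K_0+\sum_{i<j}v_{ij}\left[\epsilon\,\sigma_i\sigma_j+b(\sigma_i+\sigma_j)\right]-\sum_i h(x_i)\sigma_i,\\
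K_0&=-\sum_i\nabla_i^2-\mu N+\lambda U .
\end{aligned}\tag{1}
$$

This is the interaction of ref. [1] with $v$ in place of the delta function. The couplings are $\lambda_{\uparrow,\downarrow}=\lambda+\epsilon\pm2b$ and $\lambda_U=\lambda-\epsilon$, so that $1-g\simeq4\epsilon/\lambda$ when $b=O(\epsilon)$.

We fix $\mu,\lambda>0$ and let $\tau\le\min(\lambda/6,\mu/2)$ be an upper bound on $|\epsilon|$, $|b|$ and $|h|$. Positive constants $c,C$ may depend on $D,v,\mu,\lambda$ and on their subscripts, but never on $L$ or $\tau$. The lowest eigenvalues of $K$ and $K_0$ over all particle numbers are $E$ and $E_0$.

For a fixed list of spins $\sigma$, $K$ is a Schrödinger operator $K_\sigma$ in the positions $X$. Its lowest eigenfunction without any symmetry restriction is positive and unique, hence symmetric in like atoms. Therefore $K_\sigma\ge E$ on *all* functions of $X$, and likewise $K_0\ge E_0$. We take a ground state $\Psi$ with definite $N_\uparrow$ and $N_\downarrow$, whose nonzero components $\Psi_\sigma$ are such positive eigenfunctions. Unless stated otherwise, brackets denote averages in $\Psi$. Integration by parts gives, for real Lipschitz $F(X)$,

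$$\langle F\Psi|K-E|F\Psi\rangle=\langle|\nabla F|^2\rangle. \tag{2}$$

Divide space into cells of a small fixed size, with occupations $N_\alpha$. Then $c\sum N_\alpha(N_\alpha-1)\le U\le C\sum N_\alpha^2$. Any state in which $K$ or $K_0$ has mean at most $C\Omega$ therefore obeys

$$\Big\langle N+U+\sum_\alpha N_\alpha^2\Big\rangle\le C\Omega,\qquad |\langle K-K_0\rangle|\le C\tau\Omega. \tag{3}$$

Write $\Psi_\sigma=R\,n_\sigma$, where $R(X)>0$ and $n(X)$ is a unit vector in spin space. Then $\langle K_0\rangle=\langle R|K_0|R\rangle+I$, with $I=\sum_i\langle|\nabla_i n|^2\rangle$. Equation (3) and the variational principle give

$$I\le\langle K_0\rangle-E_0\le C\tau\Omega. \tag{4}$$

The one-component gas $K_0$ serves as our reference. Let $E_{\rm Dir}$ and $E_{\rm Neu}$ be its energies in a cube of side $\ell$ with Dirichlet and Neumann walls. The pressure $p(\mu,\lambda)=-\lim E_{\rm Dir}/\ell^D$ exists by subadditivity.

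The walls do not affect this limit [10]. To see this, take $\theta_1^2+\theta_2^2=1$, with $\theta_1$ rising smoothly from 0 to 1 across a boundary layer of width $\sqrt\ell$. Apply this partition to every atom of the Neumann ground state and discard the atoms carrying $\theta_2$. By eqs. (2) and (3) and the Schwarz inequality,

$$E_{\rm Dir}-E_{\rm Neu}\le CN/\ell+\mu\langle N_{\rm layer}\rangle\le C\ell^{D-1/4}.$$

The periodic energy lies between the Neumann energy and the Dirichlet energy of a slightly smaller cube. By convexity in $(\mu,\lambda)$, these limits are locally uniform.

Our only further assumption is that $p$ is differentiable at the chosen point, with

$$\rho=\partial p/\partial\mu,\qquad w=-\partial p/\partial\lambda. \tag{5}$$

This excludes first-order transitions of the one-component gas. As $p$ is convex, it holds for almost every $(\mu,\lambda)$.

## Uniformity of the density

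Tile the box with cubes $Q$ of side $\ell$, adjusted slightly to divide $L$. Let $N_Q$ be the number of atoms in $Q$, $s_Q$ the mean of their spins (zero if $Q$ is empty), and $U_Q$ the part of $U$ due to pairs inside $Q$. Let $F_Q,G_Q$ be any functions of $N_Q$ and $s_Q$ with values in $[-1,1]$. Every state with $\langle K_0\rangle\le E_0+\theta\Omega$ satisfies

$$\Big|\sum_Q\big\langle F_Q(N_Q-\rho|Q|)+G_Q(U_Q-w|Q|)\big\rangle\Big|+\Big\langle U-\sum_QU_Q\Big\rangle\le\omega\,\Omega, \tag{6}$$

where $\omega\to0$ as $\theta\to0$ and $\ell\to\infty$, uniformly in $L\ge\ell$.

To show this, we impose Neumann walls between the cubes, which fixes $N_Q$ and $s_Q$ in each sector. For small $t>0$, the Hamiltonian of one cube obeys

$$K_{0,Q}-tF_QN_Q-tG_QU_Q\ge-|Q|\left[p(\mu+tF_Q,\lambda-tG_Q)+o_\ell(1)\right].$$

Expanding $p$ and summing over cubes, we find

$$t\sum_Q\big\langle F_Q(N_Q-\rho|Q|)+G_Q(U_Q-w|Q|)\big\rangle+\lambda\Big\langle U-\sum_QU_Q\Big\rangle\le[\theta+o(t)+o_\ell(1)]\,\Omega .$$

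Using both signs of $(F_Q,G_Q)$, and letting $t\to0$ last, gives eq. (6). In particular, $\rho$ and $w$ are the limits of $N/\Omega$ and $\langle U\rangle/\Omega$ in the reference gas.

## Crowded and empty regions

For any cube $Q$ of side $1\le r\le L$ and any $\kappa>0$, the ground state obeys

$$\langle e^{\kappa N_Q}\rangle\le C_{\kappa,r}, \tag{7}$$

$${\rm Prob}(N_Q=0)\le C\exp(-c\,r^{D+1}). \tag{8}$$

Covering $Q$ by unit cubes, we also obtain $\langle N_Q^j\rangle\le C_jr^{jD}$ from eq. (7).

To derive eq. (7), put $u_i=\sum_{j\ne i}v_{ij}$ and $\phi_i=y\,e^{-|x_i-z|}$, with arbitrary $y>0$ and center $z$. For a subset $S$ of the atoms, the Hamiltonian of the remaining atoms is at least $E$. Hence

$$K_\sigma\ge E+\sum_{i\in S}(\lambda u_i/4-3\mu/2).$$

We insert $F^2=\prod_{i\in S}\phi_i$ into eq. (2), note that $|\nabla F|^2\le|S|F^2/4$, and sum over $S$. With $G=\prod_i(1+\phi_i)$ and $\pi_i=\phi_i/(1+\phi_i)$, the result is

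$$\Big\langle G\sum_i\pi_i(u_i-C)\Big\rangle\le0 .$$

In cells whose occupation exceeds a fixed threshold, $u_i\ge C+1$. The other cells contribute at most $C_y$ to $Y=\sum_i\pi_i$. Therefore $\langle G(Y-C_y)\rangle\le0$. Since $G\le e^{(1+y)Y}$,

$$\langle G\rangle\le\langle G(C_y+1-Y)\rangle\le(C_y+1)\,e^{(1+y)(C_y+1)}.$$

Each atom within unit distance of $z$ contributes a factor of at least $1+y/e$ to $G$. As $y$ is arbitrary, Hölder's inequality gives eq. (7).

For eq. (8) we may take $r$ large. Let $\phi(x)=\prod_{\alpha=1}^D\cos^2(\pi x_\alpha/r)$ in $Q$, with the origin at its center, and $\phi=0$ outside. Then $|\nabla\phi|^2\le C\phi/r^2$. Put $N_\phi=\sum_i\phi(x_i)$.

To any normalized state $\Phi$ we can add $j$ atoms in a smooth orbital supported in the central cube of side $r/2$. No symmetrization is needed. The energy changes by at most

$$j\left[Cr^{-2}-\mu/2+Cr^{-D}\left(j+\langle N_\phi\rangle_\Phi\right)\right]$$

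and cannot fall below $E$. Choosing $j$ to be a small multiple of $r^D$ gives

$$\langle K-E\rangle_\Phi\ge cr^D-C\langle N_\phi\rangle_\Phi .$$

For $\Phi\propto e^{-\kappa N_\phi/2}\Psi$ with $0\le\kappa\le r$, eq. (2) bounds the left side by $C\langle N_\phi\rangle_\Phi$. Thus $-\partial_\kappa\ln\langle e^{-\kappa N_\phi}\rangle=\langle N_\phi\rangle_\Phi\ge cr^D$. Integration up to $\kappa=r$ gives eq. (8).

## Displacing two atoms

Spin could decouple between regions if $R$ became very small between them. We now limit that possibility. Let $1_{ij}$ indicate that atoms $i$ and $j$ lie in a cube $Q$ of side $r$. Let $X+a$ be the configuration with $(x_i,x_j)$ shifted by $a\in\mathbb R^{2D}$, where no component of $a$ exceeds $r$ in modulus. For every $\delta>0$,

$$\sum_{i\ne j}\Big\langle1_{ij}\Big[\frac{R(X)}{R(X+a)}\Big]^{12}\Big\rangle\le C_\delta\,e^{\delta r^2}. \tag{9}$$

The ratio $R^2(X+a)/R^2(X)$ is the average of $\Psi_\sigma^2(X+a)/\Psi_\sigma^2(X)$ with weights $n_\sigma^2$. By Jensen's inequality, it suffices to prove eq. (9) with the ratios of the $\Psi_\sigma$.

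Let $X_t$ be the diffusion with transition operator $\Psi_\sigma^{-1}e^{-t(K_\sigma-E)}\Psi_\sigma$, and let $\zeta_t$ be the displacement of the two atoms. The Feynman–Kac formula and a linear (Cameron–Martin) shift of the paths [11] give, for any $\beta>0$,

$$\frac{\Psi_\sigma(X+a)}{\Psi_\sigma(X)}=\mathbb E_X\exp\Big[\frac{a\cdot\zeta_\beta}{2\beta}-\frac{|a|^2}{4\beta}-\int_0^\beta W_t(X_t)\,dt\Big]. \tag{10}$$

Here $W_t$ is the change of potential energy under the shift $(1-t/\beta)a$.

Write $[\![\,\cdot\,]\!]=\sum_{i\ne j}\langle1_{ij}\mathbb E_X(\cdot)\rangle$. By the Jensen and Schwarz inequalities, the left side of eq. (9) is at most

$$e^{3|a|^2/\beta}\;[\![e^{-12a\cdot\zeta_\beta/\beta}]\!]^{1/2}\;\sup_{t\le\beta}\,[\![e^{24\beta W_t(X_t)}]\!]^{1/2}.$$

We estimate both factors by Davies' method [12]. Conjugating $K_\sigma-E\ge0$ by $e^\psi$ gives an operator whose real part is at least $-\sup|\nabla\psi|^2$. The conjugated semigroup then has norm at most $\exp(t\sup|\nabla\psi|^2)$. Only $\nabla\psi$ needs to be periodic. Choose $e^\psi=\Phi_{ij}e^{-\vartheta\cdot(x_i,x_j)}$, with $\Phi_{ij}=e^{-{\rm dist}(x_i,Q)-{\rm dist}(x_j,Q)}$. As $\Phi_{ij}=1$ where $1_{ij}=1$, we obtain for any $F\ge0$

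$$[\![e^{\vartheta\cdot\zeta_t}F(X_t)]\!]\le e^{(|\vartheta|+2)^2t}\Big(\sum_{i\ne j}\langle1_{ij}\rangle\Big)^{1/2}\Big(\sum_{i\ne j}\langle\Phi_{ij}^2F^2\rangle\Big)^{1/2}. \tag{11}$$

Now $W_t\le C(1+N')$, where $N'$ counts the atoms within range of the two shifted positions. We sum over the cells containing $x_i$ and $x_j$ and use eq. (7) with Hölder's inequality. Both sums in eq. (11) are then at most $C_\beta r^{2D}$, for $F=1$ and for $F=e^{24\beta W_t}$. The total bound is $C_\beta r^{2D}e^{Cr^2/\beta}$, and a large $\beta$ proves eq. (9).

These estimates also show that $\rho$ and $w$ are positive. For $\rho$ this follows from eq. (8). A tiling with fixed large $\ell$ then has $\sum_Q\langle N_Q(N_Q-1)\rangle\ge c\Omega$. Averaging over shifts of atom $i$ alone, we find a shift $a$ for which

$$c\Omega\le\sum_Q\sum_{i\ne j}\langle1_{ij}\,v(x_i+a-x_j)\rangle\le C\langle U\rangle^{1/2}\Omega^{1/2}.$$

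The second step applies the Schwarz inequality to $R^2(X)=R(X+a)\cdot R^2(X)/R(X+a)$ and uses eq. (9). In the reference gas this gives $w>0$.

## Exchanging two spins

Let $T_{ij}$ exchange spins $i$ and $j$. Define

$$J_Q=\max_{x_i,x_j\in Q}|n-T_{ij}n|,\qquad I_Q=\Big\langle\sum_{x_i\in Q}|\nabla_in|^2\Big\rangle,$$

with $J_Q=0$ if $N_Q<2$. For a cube of side $r$ and every $\delta>0$,

$$\langle J_Q^{3/2}\rangle^{2/3}\le C_\delta\,e^{\delta r^2}I_Q^{1/2}. \tag{12}$$

By Bose symmetry, exchanging the spins is the same as exchanging $x_i$ and $x_j$. We compare both configurations with a third, in which the two atoms sit at uniformly chosen points of $Q$. The two comparisons have equal averages because $R$ is symmetric. Integrating along straight segments in $Q\times Q$ gives

$$\langle J_Q^{3/2}\rangle\le Cr^{3/2}\sup_a\sum_{i\ne j}\big\langle1_{ij}(X)\,1_{ij}(X+a)\,|\nabla_{ij}n(X+a)|^{3/2}\big\rangle,$$

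where $\nabla_{ij}=(\nabla_i,\nabla_j)$. In this average $N_Q$ is the same at $X$ and $X+a$. Hölder's inequality and a change of variables bound the sum by

$$\Big[\sum_{i\ne j}\big\langle1_{ij}N_Q^{-1}|\nabla_{ij}n|^2\big\rangle\Big]^{3/4}\Big[\sum_{i\ne j}\Big\langle1_{ij}N_Q^3\frac{R^6(X)}{R^6(X+a)}\Big\rangle\Big]^{1/4}.$$

The first bracket is at most $2I_Q$. The second is at most $C_\delta e^{\delta r^2}$, by the Schwarz inequality and eqs. (7) and (9). This proves eq. (12).

Now let $O_Q(X,\sigma)$ be observables with $|O_Q|\le CN_Q^2$. Let $\bar O_Q$ be the average of $O_Q$ over all permutations of the spins inside $Q$. Each permutation is a product of at most $N_Q$ exchanges, so $|\langle O_Q-\bar O_Q\rangle|\le C\langle N_Q^3J_Q\rangle\le C_\ell I_Q^{1/2}$. Since $\sum_QI_Q=I$ for a tiling, eq. (4) gives

$$\sum_Q|\langle O_Q-\bar O_Q\rangle|\le C_\ell\,\tau^{1/2}\,\Omega. \tag{13}$$

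This plays the role of the block replacement in the theory of hydrodynamic limits [13].

## Positive spin stiffness

In lattice ferromagnets, distant spins are compared through chains of neighbor exchanges [14]. Here we build the chains from the atoms themselves. Let $i(z)$ be the atom nearest to the point $z$ in the maximum norm, and put

$$\Gamma(z,a)=\langle|n-T_{i(z)\,i(z+a)}n|\rangle,\qquad|a|\le1,$$

with $T_{ii}=1$.

Let $Q_r(z)$ be the cube of side $r$ centered at $z$, or the whole box if $r>L$. If $r$ is the smallest positive integer for which $Q_r(z)$ is occupied, both atoms lie in $Q_{r+4}(z)$. By eq. (8), this value of $r$ has probability at most $Ce^{-cr^2}$. Hölder's inequality and eq. (12), with $\delta$ small, give

$$\Gamma(z,a)\le C\sum_{r\ge1}e^{-cr^2}I_{Q_{r+4}(z)}^{1/2}.$$

Since $\int I_{Q_r(z)}\,dz\le r^DI$, the Schwarz inequality yields

$$\int\Gamma(z,a)^2\,dz\le CI. \tag{14}$$

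The function $f_0(z)=\langle\sigma_{i(z)}\rangle$ obeys $|f_0(z+a)-f_0(z)|\le2\Gamma(z,a)$. Let $f_*(z)$ be its average over $Q_1(z)$. Each derivative of $f_*$ is an average of unit differences of $f_0$. There is therefore a constant $A>0$, depending only on $D,v,\mu,\lambda$, such that

$$I\ge A\int|\nabla f_*|^2\,dz. \tag{15}$$

The profile $f_*$ is the coarse-grained polarization. If $z$ lies deeper than $\sqrt\ell$ inside a tile $Q$, eq. (8) places atom $i(z)$ in $Q$ except with probability $Ce^{-c\ell}$. Permutation averaging then replaces its spin by $s_Q$. Hence

$$\sum_Q\int_Q|f_*-\langle s_Q\rangle|\,dz\le\left(C\ell^{-1/2}+C_\ell\tau^{1/2}\right)\Omega. \tag{16}$$

## Ground state energy near the transition

Let the field vary slowly, $|\nabla h|\le q\tau$, and define $B(x)=\rho h(x)-2bw$. The second term is the exact form, to first order in $b$, of the internal magnetic field identified in ref. [1]. From now on, $o(\cdot)$ refers to the ordered limits $L\to\infty$, then $\tau,q\to0$, then $\ell\to\infty$.

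We evaluate $\langle K-K_0\rangle$ in three steps. First, eqs. (4) and (6) allow us to drop pairs in different tiles, and $h$ may be replaced by its mean in each tile. Second, eq. (13) replaces $\sigma_i$ by $s_Q$, and $\sigma_i\sigma_j$ by $s_Q^2-(1-s_Q^2)/(N_Q-1)$. Third, eq. (6) replaces $N_Q$ and $U_Q$ by $\rho|Q|$ and $w|Q|$. It also removes the $1/(N_Q-1)$ term, since $N_Q/|Q|\to\rho$ in the mean. With $B_Q$ the mean of $B$ over $Q$, we find

$$E=\langle K_0\rangle+\sum_Q|Q|\,\langle\epsilon w\,s_Q^2-B_Qs_Q\rangle+o(\tau)\Omega. \tag{17}$$

For $\epsilon\ge0$ we use $\langle s_Q^2\rangle\ge\langle s_Q\rangle^2$ together with eqs. (4), (15) and (16), and obtain

$$E-E_0\ge\inf_{|f|\le1}\int\left[A|\nabla f|^2+\epsilon wf^2-Bf\right]dx-o(\tau)\Omega. \tag{18}$$

For an upper bound, multiply the reference ground state by the spinor $\big(\sqrt{(1+f)/2},\sqrt{(1-f)/2}\big)$ evaluated at each $x_i$. Here $f$ is either a constant in $[-1,1]$, or a smooth profile with $|\nabla f|\le q$ that stays away from $\pm1$. The reference state is translation invariant, and $f$ changes by $O(q)$ over the range of $v$. For either sign of $\epsilon$,

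$$E-E_0\le\int\Big[\frac{\rho|\nabla f|^2}{4(1-f^2)}+\epsilon wf^2-Bf\Big]dx+o(\tau)\Omega, \tag{19}$$

where the gradient term is absent for constant $f$. Equations (18) and (19) are our central result.

## Divergence of the spin susceptibility

Take $h$ uniform and $b,h=O(|\epsilon|)$. For $\epsilon<0$, comparing eq. (17) with eq. (19) at $f=\pm1$ gives $\sum_Q|Q|\langle1-s_Q^2\rangle=o(1)\Omega$. Almost every tile is then fully polarized, so the components do not mix.

For $\epsilon>0$, let $P$ minimize $\epsilon wf^2-Bf$ on $[-1,1]$. This function exceeds its minimum by at least $\epsilon w(f-P)^2$. The same comparison, at $f=P$, gives

$$I+\epsilon w\sum_Q|Q|\,\langle(s_Q-P)^2\rangle=o(\epsilon)\Omega. \tag{20}$$

The gas is thus uniformly mixed, and its coarse-grained polarization develops no large fluctuations as $\epsilon\to0^+$. By eq. (6), the spin density tends to $\rho P$. Below saturation,

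$$P=\frac{\rho h-2bw}{2\epsilon w},\qquad\chi=\rho\frac{\partial P}{\partial h}=\frac{\rho^2}{2\epsilon w}\simeq\frac{2\rho^2}{\lambda w}\,\frac1{1-g}. \tag{21}$$

Hence $\gamma=1$ at any coupling strength. Correlations enter the amplitude only through $\lambda w$, the interaction energy density of the one-component gas. At $B=0$ the energy density has a kink at $\epsilon=0$, with slope $w$ on the immiscible side and zero on the miscible side.

We can now test the proposed breakdown window. For $D=3$ and radial $v$, the energy density of the reference gas is $4\pi a\rho^2[1+o(1)]$ as $\rho\to0$, where $a(\lambda)$ is the scattering length of $\lambda v$ [15]. Therefore $p(x\mu,\lambda)/\mu^2\to x^2/16\pi a$ as $\mu\to0$. Gradients of convex functions converge when the limit is differentiable, so $w/\rho^2\to4\pi\,da/d\lambda$.

For $b=0$, eq. (21) then becomes $1/\chi\simeq2\pi\hbar^2(a_\uparrow-a_U)/m$ in ordinary units. This is the mean-field value, although we took $g\to1$ *before* $\rho a^3\to0$. Both its exponent and its amplitude survive arbitrarily deep inside the window $1-g<(\rho a^3)^{1/4}$.

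## Correlation length

Take $\epsilon\ge0$, $b=O(\epsilon)$ and a fixed $|P|<1$. Apply $h=h_0+h_1\cos(k\cdot x)$, with $\rho h_0-2bw=2\epsilon wP$ and $k\ne0$. We define the response through the energy gain,

$$E(h_1)-E(0)=-\tfrac14\Omega\,\chi(k)\,h_1^2 .$$

Set $h_1=y(\epsilon+k^2)$, where $y>0$ is small and fixed. We may then use $\tau=C(\epsilon+k^2)$ and $q=|k|$, and let $\epsilon,k\to0$ in any ratio.

Equations (18) and (19) give $E(0)=E_0-\epsilon wP^2\Omega+o(\tau)\Omega$. Let $f_1$ be the coefficient of $\cos(k\cdot x)$ in $f$. By Parseval's identity, the integral in eq. (18) is at least

$$\Omega\left[-\epsilon wP^2+\tfrac12(Ak^2+\epsilon w)f_1^2-\tfrac12\rho h_1f_1\right].$$

The trial profile $f=P+f_1\cos(k\cdot x)$, with $f_1=O(y)$, gives the same expression in eq. (19), with $A$ replaced by $\rho[1+O(y)]/4(1-P^2)$. Minimizing both over $f_1$, we find

$$[1-o(1)]\,(\epsilon w+Ak^2)\;\le\;\frac{\rho^2}{2\chi(k)}\;\le\;[1+O(y)+o(1)]\Big[\epsilon w+\frac{\rho k^2}{4(1-P^2)}\Big]. \tag{22}$$

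The response falls to half its uniform value at $|k|\sim1/\xi$. As $y\to0$, $\xi^2$ is confined between $A/\epsilon w$ and $\rho/[4(1-P^2)\epsilon w]$, so that $\nu=1/2$. At $\epsilon=0$, $\chi(k)$ lies between two multiples of $k^{-2}$, so that $\eta=0$.

## Spin opalescence without density opalescence

We first consider equal-time correlations in a uniform field as $\epsilon\to0^+$ at fixed $P$. The atoms nearest to $z$ and $z+x$ form a singlet with probability $\langle|n-T_{i(z)\,i(z+x)}n|^2\rangle/4$. Their exchange is a product of the exchanges along a chain of unit steps, each used at most twice. By eq. (14), the probability averaged over $z$ is at most $C(1+|x|)(I/\Omega)^{1/2}$. Equation (20) gives $I/\Omega=o(\epsilon)$. The spins therefore become ferromagnetically aligned over any fixed multiple of $\xi$.

The scattering of weakly coupled impurity atoms probes the structure factors $S_{\sigma\sigma}$, $S_{\sigma\rho}$ and $S_{\rho\rho}$, which we normalize per atom. For smooth $F$ of finite range, consider

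$$\Omega^{-1}\Big\langle\sum_{i\ne j}F(x_i-x_j)(\sigma_i-P)(\sigma_j-P)\Big\rangle .$$

Pairs in different tiles contribute $O(1/\ell)$, by eq. (7). Within a tile, eq. (13) replaces the spin factor by $(s_Q-P)^2+O(1/N_Q)$. The sum of $|F|$ over the pairs in a tile has root mean square at most $C_F|Q|$. The expression therefore vanishes in the limit, by eqs. (6) and (20) and the Schwarz inequality. The same holds with only one factor $\sigma_i-P$. Restoring the terms $i=j$ gives

$$S_{\sigma\sigma}(k)-P^2S_{\rho\rho}(k)\to1-P^2,\qquad S_{\sigma\rho}(k)-PS_{\rho\rho}(k)\to0, \tag{23}$$

after smearing in $k$ with the Fourier transform of any such $F$. The critical mode carries the full shot noise $1-P^2$ and is uncorrelated with the density. The limiting Bogoliubov amplitude $A^-_{\sigma_z\sigma_z}=1-P^2$ of ref. [1] is thus exact.

The density behaves differently. Add the same bounded spin-independent potential to $K$ and $K_0$. The argument for eq. (3) shows that their ground state energies still differ by at most $C\tau\Omega$. At fixed probe amplitude, the density response therefore tends to that of the one-component gas, uniformly in $k$.

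Next, let the probe have amplitude $O(\epsilon)$ and $|k|\sim1/\xi$. If it couples to the density, the ground state still obeys eq. (6), so the induced modulation vanishes with $\epsilon$. If it couples to the spin, eq. (22) and the concavity of $E(h_1)$ show that the modulation stays bounded away from zero.

Spontaneous density waves also remain suppressed. Put $\rho_k=\sum_i\cos(k\cdot x_i)$. For each $y>0$ there is a $c_y>0$ such that, for all sufficiently small $\tau$ and $k\neq0$,

$${\rm Prob}\left(|\rho_k|\ge y\Omega\right)\le2\exp\left(-c_y\,\Omega/|k|\right). \tag{24}$$

To see this, take $\Phi\propto e^{\kappa\rho_k/2}\Psi$ with $|\kappa k|\le\delta$. Equations (2) and (3) give $\langle K_0\rangle_\Phi-E_0\le C(\delta^2+\tau)\Omega$. Equation (6) then gives $|\langle\rho_k\rangle_\Phi|\le(\omega+C|k|\ell)\Omega$. This is below $y\Omega/2$ if we choose $\ell$ large and $\delta,\tau,|k|$ small. As $\langle\rho_k\rangle_\Phi=\partial_\kappa\ln\langle e^{\kappa\rho_k}\rangle$, Markov's inequality at $\kappa=\pm\delta/|k|$ proves eq. (24).

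The factor $1/|k|$ in the exponent is characteristic of the zero-point motion of sound with a nonzero velocity. Here it persists uniformly through the transition.

## Scope and summary

The susceptibilities above refer to small but macroscopic modulations: the volume is sent to infinity and the transition is approached before the relative probe amplitude is reduced. We have not shown that these limits commute with the limit of an infinitesimal probe. We have also not determined the exact stiffness, which we expect to involve the magnon effective mass [16], or the rate $(1-g)^2$ at which the long-range density amplitude vanishes in ref. [1]. Hard cores, finite temperature and asymmetries $|b|\gg|\epsilon|$, where mixed bubbles are predicted [3], lie outside our results.

Within this scope, we have established the static critical behavior of zero-temperature phase separation near equal like-spin interactions. The exponents are $\gamma=1$, $\nu=1/2$ and $\eta=0$, in every dimension and for almost every chemical potential and coupling strength. The critical response belongs to the spin alone. Equation (21) relates its amplitude to the equation of state of the polarized gas, and so offers an experimental test without adjustable parameters.
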